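\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\CBC}{\mathcal{C}_{\mathrm{BC}}^{\mathrm{linfb}}}
\newcommand{\CMAC}{\mathcal{C}_{\mathrm{MAC}}^{\mathrm{linfb}}}

\title{A Short Proof of MIMO MAC-BC Duality with Linear Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Belhadj Amor, Steinberg, and Wigger: under a sum-power constraint, a multi-antenna Gaussian broadcast channel (BC) and its dual multi-access channel (MAC) have the same linear-feedback capacity region. The original proof rests on the capacity theorem for the multi-antenna BC without feedback and on the MAC-BC duality of its dirty-paper region. Our proof assumes neither. It expresses the largest weighted sum-rates of both channels through the same concave program, and it reads the BC code and the BC converse off the optimality conditions of that program. The tools are successive decoding, dirty-paper coding, and the classical entropy-power inequality.

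The argument treats any number of users. It also applies to partial or delayed feedback and to correlated BC noises.
\end{abstract}

\section{Introduction}

Feedback lets the users of a Gaussian network correlate their signals, and many of the schemes that exploit this use the fed-back outputs only linearly. On the two-user multi-access channel (MAC), such schemes achieve capacity when the transmitters or the receiver have a single antenna \cite{Oz,JG}. For the broadcast channel (BC), linear-feedback schemes were proposed by Ozarow and Leung \cite{OL}, Kramer \cite{Kr}, Elia \cite{Elia}, and Ardestanizadeh {\it et al.} \cite{AMF}, among others.

Belhadj Amor, Steinberg, and Wigger \cite{BSW} connected the two problems. They proved that linear-feedback schemes achieve the same rates over a multi-input multi-output (MIMO) Gaussian BC as over its \emph{dual} MAC, which has the transposed channel matrices and the same total power. Their proof derives a multi-letter region for each channel and matches the two regions by reversal matrices, square-root precoders, and whitening filters. It then invokes the duality without feedback. That last step contains two substantial results: the duality between the MAC region and the dirty-paper region \cite{VJG,VT}, and the converse of Weingarten, Steinberg, and Shamai \cite{WSS}.

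Our contribution is a shorter proof of the same theorem that does not call on these two results. It has two steps.
\begin{itemize}
\item When MAC time is listed backwards, the two closed loops are transposes of each other. One matrix $N_i$ is then both the noise covariance of BC user $i$ and the power cost of MAC user $i$ (Lemma~\ref{lem:loop}). This observation replaces the matching of the two regions.
\item The best weighted sum-rate of the MAC, for given feedback coefficients, is the value of a concave program. At its maximizer, one matrix identity gives a BC code with this value, and one telescoping sum shows that no BC code does better (Lemma~\ref{lem:bc}). This replaces the use of \cite{VJG,VT,WSS}.
\end{itemize}

Several ideas are borrowed. From \cite{BSW} we keep the pairing of the feedback coefficients and the concatenation of an inner feedback loop with an outer code. The closest precedent for our converse is the nofeedback converse of Mohseni and Cioffi \cite{MC}. Building on \cite{Berg,WSS}, they construct a degraded BC from the optimality conditions of the dual MAC and apply the entropy-power inequality to it. Their argument passes through the dirty-paper duality and through the dirty-paper region of the degraded channel. We avoid both by using Lieb's form of the inequality, which leads directly to the MAC objective. Our BC covariances are weighted differences of inverse MAC covariances. Relations of this type are known from the polite water-filling literature \cite{LLXL,LYCLL}. Lagrangian accounts of the nofeedback duality were given by Yu \cite{Yu} for the sum-rate and, according to the abstract of \cite{SY}, by Shen and Yu for weighted sum-rates.

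Section~\ref{sec:prel} fixes notation and states the standard facts we use. Sections~\ref{sec:bc} and~\ref{sec:mac} describe the two channels, and Section~\ref{sec:main} states the results. Two extensions follow in Sections~\ref{sec:ext1} and~\ref{sec:ext2}. The proofs are in Section~\ref{sec:proofs}.

\section{Notation and Preliminaries}\label{sec:prel}

Logarithms are natural and rates are in nats. We write $|A|$ for the determinant, $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\succeq$ for the positive semidefinite order. The tuple $(M_1,\dots,M_i)$ is abbreviated $M^i$.

Besides Fano's inequality, data processing, and the maximum-entropy property of the Gaussian law, we need three textbook facts. The first two are achievability statements for memoryless channels without feedback. In both, $G_1,\dots,G_K$ are arbitrary real matrices with the same number of columns, and $N_1,\dots,N_K\succ0$.

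\begin{fact}[Successive decoding {\cite[Ch.~9]{EGK}}]\label{f:mac}
Let $Q_1,\dots,Q_K\succeq0$, and define
\begin{equation}\label{eq:S}
S_0=I,\qquad S_i=S_{i-1}+G_i^\top Q_iG_i .
\end{equation}
Consider the MAC $Y=\sum_iG_i^\top V_i+Z$ with $Z\sim\mathcal N(0,I)$, where the average of $V_i^\top N_iV_i$ may not exceed $\tr(N_iQ_i)$. Its capacity region contains the rates
\begin{equation}\label{eq:rates}
R_i=\frac12\log\frac{|S_i|}{|S_{i-1}|},\qquad i=1,\dots,K.
\end{equation}
\end{fact}

\begin{fact}[Dirty-paper coding {\cite{Costa}, \cite[Ch.~9]{EGK}}]\label{f:dpc}
Let $\Sigma_1,\dots,\Sigma_K\succeq0$. Consider the BC $Y_i=G_iU+Z_i$ with $Z_i\sim\mathcal N(0,N_i)$ and input power $\sum_i\tr\Sigma_i$. Whatever the correlation between the noises of different receivers, its capacity region contains the rates
\begin{equation}\label{eq:dpc}
R_i=\frac12\log
\frac{\big|N_i+G_i\big(\sum_{k\ge i}\Sigma_k\big)G_i^\top\big|}
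     {\big|N_i+G_i\big(\sum_{k>i}\Sigma_k\big)G_i^\top\big|},
\qquad i=1,\dots,K.
\end{equation}
\end{fact}

\begin{fact}[Entropy-power inequality in Lieb's form \cite{Lieb,DCT}]\label{f:epi}
If $X$ and $X'$ are independent random vectors in $\mathbb R^d$ with finite second moments and finite differential entropies, then for $0<\theta<1$,
\[
h\big(\sqrt\theta\,X+\sqrt{1-\theta}\,X'\big)\ge\theta h(X)+(1-\theta)h(X').
\]
\end{fact}

\section{MIMO Gaussian BC with Feedback}\label{sec:bc}

\subsection{Setup}
A transmitter with $\kappa$ antennas serves $K$ receivers. Receiver $i$ has $\nu_i$ antennas, and at time $t$ it observes
\[
Y_{i,t}=H_iX_t+Z_{i,t}.
\]
Here $H_i$ is a real $\nu_i\times\kappa$ matrix, and the noises are independent standard Gaussian vectors. The messages $M_i$ are uniform over $\{1,\dots,\lfloor e^{nR_i}\rfloor\}$, independent of each other and of the noises. Receiver $i$ must decode $M_i$ from its own $n$ outputs. The power constraint is $\sum_{t=1}^n\E\|X_t\|^2\le nP$.

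\subsection{Linear-feedback schemes for the BC}
A linear-feedback scheme sends
\[
X_t=W_t+\sum_{i=1}^K\sum_{\tau<t}A_{i,\tau,t}Y_{i,\tau},
\]
where $W_t$ is any function of the messages. The decoders are unrestricted. The region $\CBC(H_1,\dots,H_K;P)$ is the closure of the set of rate vectors that such schemes achieve with vanishing average error probability.

Stack each signal over the times $1,\dots,n$, and then stack the users. Let $G_i=I_n\otimes H_i$, and let $G$ have block rows $G_1,\dots,G_K$. The scheme becomes
\begin{equation}\label{eq:bc}
X=W+AY,\qquad Y=GX+Z.
\end{equation}
Here $A=[A_1\ \cdots\ A_K]$, and each $A_i$ is strictly lower block-triangular with $\kappa\times\nu_i$ blocks. We call any such $A$ a \emph{feedback matrix} of length $n$.

\section{MIMO Gaussian MAC with Feedback}\label{sec:mac}

\subsection{Setup}
In the dual MAC, Transmitter $i$ has $\nu_i$ antennas and knows $M_i$. The receiver has $\kappa$ antennas and must decode all messages from the outputs
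\[
Y_t=\sum_{i=1}^KH_i^\top X_{i,t}+Z_t .
\]
The noises are again independent standard Gaussian vectors, and the messages are as above. The power constraint is $\sum_i\sum_{t=1}^n\E\|X_{i,t}\|^2\le nP$.

\subsection{Linear-feedback schemes for the MAC}
A linear-feedback scheme sends
\[
X_{i,t}=V_{i,t}+\sum_{\tau<t}C_{i,\tau,t}Y_\tau ,
\]
where $V_{i,t}$ is any function of $M_i$. The closure of the set of rate vectors achieved in this way is $\CMAC(H_1^\top,\dots,H_K^\top;P)$.

For the MAC we stack the signals in the \emph{reverse} order $n,\dots,1$. The coefficients of Transmitter $i$ then form an arbitrary strictly \emph{upper} block-triangular matrix with $\nu_i\times\kappa$ blocks, which we may call $A_i^\top$. Hence the linear-feedback schemes for the MAC are exactly the systems
\begin{equation}\label{eq:mac}
X=V+A^\top Y,\qquad Y=G^\top X+Z,
\end{equation}
where $A$ is a feedback matrix and the block $V_i$ of $V$ is a function of $M_i$.

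\section{Main Results}\label{sec:main}

\subsection{MAC-BC Duality with Linear Feedback}

\begin{theorem}[{\cite[Theorems~1 and~3]{BSW}}]\label{thm:main}
For every number of users $K$, all channel matrices, and every $P>0$,
\[
\CBC(H_1,\dots,H_K;P)=\CMAC(H_1^\top,\dots,H_K^\top;P).
\]
\end{theorem}

\begin{proof}
Both regions are closed by definition and bounded by the cut-set bound. They are convex, because two linear-feedback schemes run in succession form a linear-feedback scheme. They are also closed under lowering a rate towards zero. Each is therefore determined by its maxima of $\sum_i\mu_iR_i$ over the weight vectors with positive entries. Given such weights, relabel the users so that $\mu_1\ge\dots\ge\mu_K$. The two maxima then agree by Propositions~\ref{prop:mac} and~\ref{prop:bc} below.
\end{proof}

\subsection{A Common Expression for the Weighted Sum-Rates}

Fix $\mu_1\ge\dots\ge\mu_K>\mu_{K+1}=0$, and put $\delta_i=\mu_i-\mu_{i+1}\ge0$. Let $A$ be a feedback matrix of length $n$. Since $AG=\sum_iA_iG_i$ is strictly lower triangular, $|I-GA|=|I-AG|=1$. Define
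\begin{equation}\label{eq:T}
T=(I-GA)^{-1},\qquad N_i=T_iT_i^\top,\qquad p=nP-\|AT\|^2,
\end{equation}
where $T_i$ consists of the $n\nu_i$ rows of $T$ that belong to user $i$. These rows are linearly independent, so $N_i\succ0$. We call $A$ \emph{admissible} if $p\ge0$. In that case, with $S_i$ as in \eqref{eq:S}, set
\begin{equation}\label{eq:F}
F(A)=\max\Big\{\frac12\sum_{i=1}^K\delta_i\log|S_i|\ :\ Q_1,\dots,Q_K\succeq0,\ \ \sum_{i=1}^K\tr(N_iQ_i)\le p\Big\}.
\end{equation}
The feasible set is compact, so the maximum is attained. By summation by parts, the objective equals $\sum_i\mu_iR_i$ for the rates \eqref{eq:rates}. Let $F^\star$ be the supremum of $F(A)/n$ over all $n$ and all admissible $A$ of length $n$.

\begin{proposition}\label{prop:mac}
The maximum of $\sum_i\mu_iR_i$ over $\CMAC(H_1^\top,\dots,H_K^\top;P)$ is $F^\star$.
\end{proposition}
\begin{proof}
See Section~\ref{sec:pfmac}.
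\end{proof}

\begin{proposition}\label{prop:bc}
The maximum of $\sum_i\mu_iR_i$ over $\CBC(H_1,\dots,H_K;P)$ is $F^\star$.
\end{proposition}
\begin{proof}
See Section~\ref{sec:pfbc}.
\end{proof}

\section{Extension I: Partial and Delayed Feedback}\label{sec:ext1}

Let $\mathcal L$ be any set of triples $(a,b,s)$, where $a$ is one of the $\kappa$ central antennas, $b$ is one of the users' antennas, and $s\ge1$ is a delay. On the BC, allow the input at $a$ to use the output seen $s$ steps earlier at $b$ only if $(a,b,s)\in\mathcal L$. On the MAC, allow the input at $b$ to use the output seen $s$ steps earlier at $a$ under the same condition.

\begin{theorem}\label{thm:partial}
Theorem~\ref{thm:main} holds under these restrictions.
\end{theorem}
\begin{proof}
The two restrictions force the same entries of $A$ in \eqref{eq:bc} and \eqref{eq:mac} to vanish, and they are preserved when schemes are run in succession. The proof of Theorem~\ref{thm:main} thus applies with $F^\star$ taken over the restricted matrices.
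\end{proof}

This includes the one-sided feedback result \cite[Theorem~2]{BSW}. The choice $\mathcal L=\emptyset$ gives the duality without feedback.

\section{Extension II: Correlated Noises}\label{sec:ext2}

Belhadj Amor and Wigger \cite{BW} showed for two users that noise correlation on the BC corresponds to a modified power constraint on the MAC. The same holds here.

\begin{theorem}\label{thm:corr}
Let the BC noise vectors $(Z_{1,t},\dots,Z_{K,t})$ be independent over time, with covariance $\Omega\succ0$. Replace the MAC power constraint by $\sum_t\E[X_t^\top\Omega X_t]\le nP$, where $X_t$ stacks $X_{1,t},\dots,X_{K,t}$. Then the two linear-feedback capacity regions coincide.
\end{theorem}
\begin{proof}
Let $\Omega_n$ be the covariance of the stacked BC noise. It is unchanged by time reversal, so the MAC constraint reads $\E\|\Omega_n^{1/2}X\|^2\le nP$. By \eqref{eq:solved} below, the noise covariances and the two energies in Lemma~\ref{lem:loop} keep their form, with $T\Omega_n^{1/2}$ in place of $T$. Make the same replacement in the definitions of $N_i$ and $p$. The rest of the proof is unchanged.
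\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The Two Closed Loops}\label{sec:loop}

\begin{lemma}\label{lem:loop}
In the BC scheme \eqref{eq:bc}, put $U=(I-AG)^{-1}W$. Then
\begin{equation}\label{eq:bcloop}
Y_i=G_iU+T_iZ,\qquad \E\|X\|^2=\E\|U\|^2+\|AT\|^2 ,
\end{equation}
and the noise $T_iZ$ has covariance $N_i$. In the MAC scheme \eqref{eq:mac}, put $Y'=(I-AG)^\top Y$. Then
\begin{equation}\label{eq:macloop}
Y'=\sum_iG_i^\top V_i+Z,\qquad
\E\|X\|^2=\sum_i\tr(N_i\cov V_i)+\|T^\top\E V\|^2+\|AT\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Eliminate $Y$ from \eqref{eq:bc} and from \eqref{eq:mac}. Since $(I-AG)^{-1}A=AT$, we get
\begin{equation}\label{eq:solved}
X=U+ATZ\quad\text{(BC)},\qquad X=T^\top V+(AT)^\top Z\quad\text{(MAC)}.
\end{equation}
The energies follow because $Z$ is white and independent of the messages, and because the summands of $T^\top V=\sum_iT_i^\top V_i$ are independent. The BC outputs follow from $I+GAT=T$. The MAC output follows by eliminating $X$ from \eqref{eq:mac}.
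\end{proof}

In both achievability proofs we use a fixed admissible $A$ on successive subblocks of length $n$, restarting the loop in each subblock. The fewer than $n$ leftover channel uses stay idle. The subblocks are independent uses of the channel in \eqref{eq:bcloop} or \eqref{eq:macloop}, and we choose their inputs $U$ or $V_i$ by an \emph{outer code} without feedback. The result is a linear-feedback scheme whose rates are those of the outer code divided by $n$.

\subsection{Proof of Proposition~\ref{prop:mac}}\label{sec:pfmac}

\emph{Achievability.} Fix an admissible $A$, and take an outer code from Fact~\ref{f:mac} for a maximizer of \eqref{eq:F}. Subtract from each codebook its mean codeword. The receiver can undo this shift, and the averages of $V_i^\top N_iV_i$ do not increase. Now $\E V=0$ in every subblock, so by \eqref{eq:macloop} the average energy per subblock is at most $p+\|AT\|^2=nP$. The weighted sum-rate approaches $F(A)/n$.

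\emph{Converse.} Take a scheme of length $n$ from a reliable sequence with rates $R_1,\dots,R_K$. By \eqref{eq:macloop}, its matrix $A$ is admissible, and the matrices $Q_i=\cov V_i$ are feasible in \eqref{eq:F}. Since $Y'$ determines $Y$, Fano's inequality and the maximum-entropy bound give
\[
n\sum_{k\le i}R_k-o(n)\le I(M^i;Y'\mid M_{i+1},\dots,M_K)
=h\Big(\sum_{k\le i}G_k^\top V_k+Z\Big)-h(Z)\le\frac12\log|S_i| .
\]
Multiply by $\delta_i$ and sum over $i$. This yields $n\sum_i\mu_iR_i-o(n)\le F(A)\le nF^\star$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:bc}}\label{sec:pfbc}

\begin{lemma}\label{lem:bc}
Let $A$ be admissible, and consider the channel $Y_i=G_iU+T_iZ$, $i=1,\dots,K$.
\begin{enumerate}
\item[(a)] Without feedback and with input power $p$, its capacity region contains a point with $\sum_i\mu_iR_i=F(A)$.
\item[(b)] If $U$ is a function of the messages and $\E\|U\|^2\le p$, then $\sum_i\mu_iI(M_i;Y_i)\le F(A)$.
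\end{enumerate}
\end{lemma}

The proposition follows at once. For achievability, use the outer code from (a) and send $W=(I-AG)U$. By \eqref{eq:bcloop}, this meets the power constraint. For the converse, take a scheme of length $n$ from a reliable sequence. By \eqref{eq:bcloop}, its matrix $A$ is admissible and $\E\|U\|^2\le p$. Fano's inequality and (b) then give $n\sum_i\mu_iR_i-o(n)\le F(A)\le nF^\star$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:bc}}\label{sec:pflem}

If $p=0$ or $G=0$, then $F(A)=0$ and the outputs carry no information, so both claims hold. Assume otherwise, and let $d=n\kappa$.

\subsubsection{Optimality conditions}
Fix a maximizer $Q_1,\dots,Q_K$ of \eqref{eq:F}, and put
\[
\Lambda_i=\sum_{k\ge i}\delta_kS_k^{-1}\succ0 .
\]
The gradient of $\sum_k\delta_k\log|S_k|$ with respect to $Q_i$ is $G_i\Lambda_iG_i^\top$. The program is concave, and it is strictly feasible because $p>0$. The Karush--Kuhn--Tucker conditions therefore provide $\lambda\ge0$ and $\Psi_i\succeq0$ with $\lambda N_i=G_i\Lambda_iG_i^\top+\Psi_i$ and $\Psi_iQ_i=0$. Some $G_i$ is nonzero, so $\lambda>0$ and the trace constraint is tight. The lemma and the maximizer are unaffected by scaling the weights. Dividing all $\mu_i$ and $\Psi_i$ by $\lambda$, we may assume that
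\begin{equation}\label{eq:kkt}
N_i=G_i\Lambda_iG_i^\top+\Psi_i,\qquad \Psi_i\succeq0,\qquad \Psi_iQ_i=0 .
\end{equation}
It follows that
\begin{equation}\label{eq:p}
p=\sum_i\tr(N_iQ_i)=\sum_i\tr\big(\Lambda_i(S_i-S_{i-1})\big)
=\sum_k\delta_k\tr\big(S_k^{-1}(S_k-I)\big)=\mu_1d-\tr\Lambda_1 .
\end{equation}

\subsubsection{Proof of (a)}
Apply Fact~\ref{f:dpc} with
\[
\Sigma_i=\mu_i\big(S_{i-1}^{-1}-S_i^{-1}\big)\succeq0 .
\]
Summation by parts gives
\[
\sum_{k\ge i}\Sigma_k=\mu_iS_{i-1}^{-1}-\Lambda_i,\qquad
\sum_{k>i}\Sigma_k=\mu_iS_i^{-1}-\Lambda_i .
\]
The total power is thus $\tr(\mu_1I-\Lambda_1)$, which equals $p$ by \eqref{eq:p}. By \eqref{eq:kkt}, the matrices in the numerator and denominator of \eqref{eq:dpc} are $\Psi_i+\mu_iG_iS_{i-1}^{-1}G_i^\top$ and $\Psi_i+\mu_iG_iS_i^{-1}G_i^\top$. Since $\Psi_iQ_i=0$ and $S_i=S_{i-1}+G_i^\top Q_iG_i$, they are related by
\[
\Psi_i+\mu_iG_iS_{i-1}^{-1}G_i^\top
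=\big(\Psi_i+\mu_iG_iS_i^{-1}G_i^\top\big)\big(I+Q_iG_iS_{i-1}^{-1}G_i^\top\big).
\]
The last factor has determinant $|I+S_{i-1}^{-1}G_i^\top Q_iG_i|=|S_i|/|S_{i-1}|$. Hence the rates \eqref{eq:dpc} equal the rates \eqref{eq:rates}, whose weighted sum is $F(A)$.

\subsubsection{Proof of (b)}
Let $\Delta_k\sim\mathcal N(0,\delta_kS_k^{-1})$ be independent of each other and of the messages, and set
\[
\tilde Y_i=U+\Delta_i+\dots+\Delta_K .
\]
The noise in $\tilde Y_i$ has covariance $\Lambda_i$. By \eqref{eq:kkt}, adding independent $\mathcal N(0,\Psi_i)$ noise to $G_i\tilde Y_i$ simulates $Y_i$. Data processing and the independence of the messages therefore give
\begin{equation}\label{eq:dp}
I(M_i;Y_i)\le I(M_i;\tilde Y_i)\le I(M_i;\tilde Y_i\mid M^{i-1}).
\end{equation}

For $a>0$ and a random vector $X$ in $\mathbb R^d$, define
\[
g_a(X)=a\Big(h(X)-\frac d2\log(2\pi ea)\Big),
\]
and define $g_a(X\mid M)$ in the same way from $h(X\mid M)$. For independent $X$ and $X'$, Fact~\ref{f:epi} applied to $X/\sqrt a$ and $X'/\sqrt b$ with $\theta=a/(a+b)$ reads
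\[
g_{a+b}(X+X')\ge g_a(X)+g_b(X').
\]
Put $\gamma_i=g_{\mu_i}(\tilde Y_i\mid M^{i-1})$ and $\gamma_{K+1}=0$. We claim that
\begin{equation}\label{eq:step}
g_{\mu_i}(\tilde Y_i\mid M^i)\ge\gamma_{i+1}-\frac{\delta_i}2\log|S_i| ,\qquad i=1,\dots,K.
\end{equation}
For $\delta_i>0$ we have $g_{\delta_i}(\Delta_i)=-\frac{\delta_i}2\log|S_i|$. If also $i<K$, apply the preceding inequality to $\tilde Y_i=\tilde Y_{i+1}+\Delta_i$ conditionally on each value of $M^i$, and average. This is legitimate because $\tilde Y_{i+1}$ is then a finite mixture of nondegenerate Gaussians, independent of $\Delta_i$. If $\delta_i=0$, then \eqref{eq:step} is an identity. It is also an identity for $i=K$, since $M^K$ determines $U$ and $\mu_K=\delta_K$.

Combining \eqref{eq:dp} and \eqref{eq:step},
\[
\mu_iI(M_i;Y_i)\le\gamma_i-g_{\mu_i}(\tilde Y_i\mid M^i)
\le\gamma_i-\gamma_{i+1}+\frac{\delta_i}2\log|S_i| .
\]
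The sum over $i$ telescopes to $\sum_i\mu_iI(M_i;Y_i)\le\gamma_1+F(A)$. Finally, \eqref{eq:p} gives $\E\|\tilde Y_1\|^2\le p+\tr\Lambda_1=\mu_1d$. Hence $h(\tilde Y_1)\le\frac d2\log(2\pi e\mu_1)$, that is, $\gamma_1\le0$. \hfill$\square$

\end{document}
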